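\documentclass[11pt,a4paper]{article}
\usepackage{times,url,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\title{Complete subgraphs in multipartite graphs:\\ the exact number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle
\begin{abstract}
Pfender proved that an $\ell$-partite graph in which any two parts have edge density greater than $\frac{k-2}{k-1}$ contains a $K^k$, provided that $\ell$ is large. He asked how many parts are needed. We show that for all large $k$ the answer is exactly $2k-1$. We also determine the extremal graphs for every $\ell\ge 2k-1$.
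\end{abstract}

\section{Introduction}
Consider an $\ell$-partite graph $G$ with finite nonempty parts $V_1,\ldots,V_\ell$, and write
$$
d_{ij}:=\frac{\|G[V_i\cup V_j]\|}{|V_i||V_j|}
$$
for the edge density between two parts. Let $d^k_\ell$ be the least number such that $\min_{i<j}d_{ij}>d^k_\ell$ forces a complete subgraph $K^k$. This number is non-increasing in $\ell$ and is at least the Tur\'an density $\frac{k-2}{k-1}$. Bondy, Shen, Thomass\'e and Thomassen found that with few parts it can be larger.

\begin{theorem}\cite{BSTT}
$d^3_3=\frac{\sqrt5-1}{2}$ and $d^3_4\ge 0.51$.
\end{theorem}

They suspected that $d^3_\ell>\frac12$ for all $\ell$. Pfender disproved this.

\begin{theorem}\cite{P}\label{pf}
$d^3_{13}=\frac12$, and for every $k$ we have $d^k_\ell=\frac{k-2}{k-1}$ if $\ell$ is large enough.
\end{theorem}

He asked for a good bound on $\ell$ in terms of $k$. His argument needs more than $(k-1)!$ parts. Narins and Tran~\cite{NT} extended Theorem~\ref{pf} to other forbidden graphs, and their results show that $k^{12k}$ parts suffice for $K^k$. The case $\ell=k$ is studied by Csikv\'ari and Nagy~\cite{CN}, and a version with prescribed colours by Chen, Lamaison, Li and Liu~\cite{CLLL}.

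We determine the exact number of parts for all large $k$. Our main result is the upper bound.

\begin{theorem}\label{main}
Let $k$ be large enough and let $\ell\ge 2k-1$. Let $G$ be an $\ell$-partite graph with
$$d_{ij}\ge\frac{k-2}{k-1}\quad\mbox{for all } i\ne j.$$
Then $G$ contains a $K^k$ or $G$ is $(k-1)$-colourable.
\end{theorem}

One part fewer is never enough.

\begin{theorem}\label{lower}
For every $k\ge3$ we have $d^k_{2k-2}>\frac{k-2}{k-1}$.
\end{theorem}

\begin{corollary}\label{cor}
For $k$ large enough, $d^k_\ell=\frac{k-2}{k-1}$ if and only if $\ell\ge 2k-1$.
\end{corollary}

We have not computed how large $k$ has to be. In particular, Pfender's question whether $d^3_5=\frac12$ remains open, although it is the case $k=3$ of the same formula.

Section~\ref{extreme} describes the extremal graphs and proves Theorem~\ref{lower}. As in~\cite{P,NT}, the upper bound is proved by a stability argument. With $2k-1$ parts, however, the pairs inside the parts make up a third of all non-edges, so the stability version of Tur\'an's Theorem does not apply. We prove a replacement in Section~\ref{rough}. In Section~\ref{weights} we construct weights on pairs of parts that cancel the contribution of the pairs inside the parts. We use them to sharpen the structure in Section~\ref{fine}, and to make it exact in Section~\ref{exact}.

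\section{Extremal graphs}\label{extreme}
From now on let $r:=k-1$. Suppose that $G$ is $r$-colourable. Let $x_i(s)+\frac1r$ be the proportion of $V_i$ that has colour $s$. Then
$$
d_{ij}\le 1-\tfrac1r-\langle x_i,x_j\rangle ,
$$
with equality if and only if all pairs of different colours in $V_i\times V_j$ are edges. So the $K^k$-free graphs in Theorem~\ref{main} are exactly the following. Choose colour proportions with $\langle x_i,x_j\rangle\le0$ for $i\ne j$, join all vertices that differ both in part and in colour, and delete at most $-\langle x_i,x_j\rangle|V_i||V_j|$ edges between $V_i$ and $V_j$.

The $x_i$ lie in a space of dimension $r-1$, so at most $r$ of them can have pairwise negative inner products. Hence Corollary~\ref{cor} follows from Theorems~\ref{main} and~\ref{lower}.

\begin{proof}[Proof of Theorem~\ref{lower}]
We use rational vertex weights, which can be removed by blowing up vertices. The parts are $U_1,\ldots,U_r,S_1,\ldots,S_r$. Let $\eps>0$ be small. The part $U_i$ has one vertex of each colour $1,\ldots,r$. The vertex of colour $i$ has weight $\frac{1-\eps}r+\eps$, and the others have weight $\frac{1-\eps}r$. The part $S_s$ has a vertex $v_s$ of colour $s$ and weight $1$, and uncoloured vertices $z_{s,i}$ of weight $\eps$ for $i\ne s$. Join coloured vertices that differ in part and in colour, and join $z_{s,i}$ to all of $\bigcup_{j\ne i}U_j$. There is no $K^{r+1}$. The densities of non-edges are
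$$
\frac{1-\eps^2}{r}\ \mbox{ for } U_i,U_j,\qquad \frac1r\ \mbox{ for } U_i,S_s,\qquad 1-\frac1{(1+(r-1)\eps)^2}\ \mbox{ for } S_s,S_t .
$$
The first and the last are less than $\frac1r$.

Now add to each $U_i$ vertices $y_{i,1},\ldots,y_{i,r}$ of weight $\delta$, where the neighbourhood of $y_{i,s}$ is $\bigcup_tS_t\setminus\{v_s\}$. This set contains no $K^r$. The density of non-edges between the new vertices and $S_s$ is $\frac1{r(1+(r-1)\eps)}<\frac1r$. So for small $\delta>0$ all edge densities exceed $1-\frac1r$.
\end{proof}

\section{Theorem~\ref{main}---the approximate structure}\label{rough}
Suppose that Theorem~\ref{main} fails for infinitely many $r$, and fix a counterexample $G$ for each of them. Asymptotic notation refers to $r\to\infty$, and we pass to subsequences freely. We keep $\ell:=2r+1$ parts, with union $V$. Any further parts are set aside until Section~\ref{exact}.

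Two vertices are \emph{in conflict} if they lie in different parts and are not adjacent. Let $F(u)$ be the set of vertices of $V$ in conflict with $u$, and let $F[u]$ be $F(u)$ together with the part of $u$. We say that $u$ \emph{blocks} the vertices of $F[u]$, and we put $F[S]:=\bigcup_{u\in S}F[u]$. Cliques and independent sets always refer to $G$.

A \emph{measure} $a$ is a non-negative weighting of $V$, and $|a|:=a(V)$. Let $\mu_j$ be the uniform probability measure on $V_j$. Put $\mu_w:=\sum w_j\mu_j$ and $\mu:=\sum\mu_j$. For a set $L$ of parts, $V_L$ is their union and $\mu_L:=\sum_{j\in L}\mu_j$. Let $e(a,b):=\sum_ua(u)b(F(u))$ and $e(a):=e(a,a)$. The density condition gives
\begin{equation}\label{dens}
e(\mu_w,\mu_{w'})\le\frac{|\mu_w||\mu_{w'}|}{r}\qquad\mbox{for all } w,w'\ge0 .
\end{equation}
``Almost all'' means all but a set of $\mu$-measure (or $\mu\times\mu$-measure) $o(r)$. In this section we prove the following.

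\begin{proposition}\label{approx}
There is a partition $V=A_1\cup\ldots\cup A_r$ such that the edges inside the classes have $\mu\times\mu$-measure $o(r)$.
\end{proposition}

The \emph{size} of a conflict between $u\in V_i$ and $v\in V_j$ is $\max\{\mu_j(F(u)),\mu_i(F(v))\}$. For $\eta>0$ let $1/\eta'$ be a tower of twos of height $\lceil1/\eta\rceil$. Since $e(\mu)=O(r)$, the pigeonhole principle gives $\eta=o(1)$ with $\eta'\ge r^{-1/2}$ such that the conflicts with size in $(\eta',\eta)$ have measure $o(r)$. A conflict of size at most $\eta'$ is \emph{light}. A conflict of size at least $\eta$ is an \emph{arc}. We direct it from $u$ to $v\in V_j$ so that $\mu_j(F(u))\ge\eta$.

For a measure $a$, let $R_a(u)$, $B_a(u)$ and $I_a(u)$ be the $a$-measures of the light neighbours, the out-neighbours and the in-neighbours of $u$. Let $d_a:=R_a+B_a+I_a$.

The first lemma adapts the random ordering proof of the Caro--Wei bound (see~\cite{AS}). When all conflicts are light, stronger results of this kind are due to Loh and Sudakov~\cite{LS}, Glock and Sudakov~\cite{GS} and Kang and Kelly~\cite{KK}. The new difficulty is that a single vertex may block most of a part.

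Let $y$ be a measure with $y(V_j)\le1$ for all $j$. Choose independently at most one vertex from each part, taking $v$ with probability $y(v)$. Let $P(u)$ be the probability that $u$ sends no arc to a chosen vertex, and $P(u,v)$ the probability that neither $u$ nor $v$ does.

\begin{lemma}\label{random}
Fix $C$. Let $y$ be as above and let $\lambda$ be a measure with $y\le C\lambda$ and $\lambda\le C\mu$. Suppose that $d_\lambda\le C$ and $P\ge1/C$ on $\supp\lambda$. Put
$$
s(u):=\frac{\lambda(u)P(u)^2}{\sum_{v}\lambda(v)P(u,v)}\in[0,\infty],
$$
where $v$ runs over the light neighbours of $u$. Then there is a random clique $K$ with $\Pr(u\in K)\le y(u)$ for all $u$, and $\E|K|\ge\sum_u\min\{y(u),s(u)\}-o(r)$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$ and a much smaller $\tau>0$. It suffices to get the error $O(\eps r)$.

\emph{Times.} Put $H(u):=\sum_v\lambda(v)P(u,v)/P(u)$ and $q(u,t):=P(u)e^{-tH(u)}$, so that $s(u)=\int_0^\infty\lambda(u)q(u,t)\,dt$. The \emph{times} are $\tau,2\tau,\ldots,n\tau$ and $\infty$, where $n:=\lceil2C^2/(\eps\tau)\rceil$. Split $y(u)=\sum_ty(u,t)$ so that for finite $t$
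$$
y(u,t)\le(1-\eps)\tau\lambda(u)q(u,t),\qquad\mbox{and } y(u,t)=0\mbox{ unless }q(u,t)\ge q_0:=\eps/C .
$$
The finite times can be given total mass $\sum_u\min\{y(u),s(u)\}-O(\eps r)$. We move a further mass $o(r)$ to time $\infty$, so that for finite $t$ we have $y(u,t)=0$ if $\mu(F(u))>1/\eta$, and $y(V_j,t)$ is zero or at least $\eta$.

\emph{Samples.} Let $N_\infty=N_\tau=\lceil\eta^{-6}\rceil$ and $N_{t+\tau}=3^{N_t^3}$. Whenever $y(V_j,t)>0$, draw $N_t$ independent \emph{samples of time $t$} from $V_j$, with probabilities proportional to $y(\cdot,t)$. Give each the weight $\pi=y(V_j,t)/N_t$.

Form an auxiliary graph on the samples and the parts. Join each sample to its own part by a \emph{membership edge}. Join samples of finite time that are in light conflict, and join each sample of finite time to the parts into which it sends an arc. Call a part \emph{tame} if all membership edges in the ball of radius $10n$ around it are bridges of that ball.

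Let $N:=N_{n\tau}$. By~\eqref{dens}, the vertices of one part that send an arc into another given part have $\mu$-measure at most $1/(r\eta)$. So the expected number of paths of bounded length from any node is $N^{O(1)}$. Also, a sample is joined to a given node other than its own part with probability $O(\eta'/\eta^2)$. To count the short cycles through the membership edge of a sample $u$, start at the part of $u$ and expose $u$ last. This shows that the expected number of parts that are not tame is at most $rN^{O(1)}\eta'=o(r)$.

\emph{The process.} Fix the samples. Independently for each $j$, let $x_j$ be a sample of $V_j$ chosen according to $\pi$, or nothing with the remaining probability. Go through the finite times in order. At time $t$ we pick some samples of time $t$, as follows.

A sample $u$ of time $t$ is \emph{alive} if it is in no light conflict with an earlier pick, and sends no arc to a current $x_i$ of time different from $t$. It is \emph{usable} if its part is tame and $\Pr(u\mbox{ alive})\ge(1-\eps)q(u,t)$. Two samples of the same part and time are in the same \emph{cell} if both or neither are usable, and they receive arcs from the same samples of earlier times. If $x_j$ is usable and has time $t$, retain each alive sample $u$ of its cell with probability $(1-\eps)q_0/\Pr(u\mbox{ alive})$. If at least a fraction $q_0/2$ of the cell is retained, pick a retained sample uniformly and make it the new $x_j$.

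Whether $u$ is alive depends only on random choices that can be reached from $u$ in $3n$ steps without using its membership edge. So in a usable cell the samples are retained independently, with equal probability, and independently of $x_j$. Hence the distribution of $x_j$ never changes, and $u$ is picked with probability at most $\pi(u)$. This probability is $(1-o(1))\pi(u)$ if $u$ is usable and the size of its cell tends to infinity. The expected number of samples earlier than $t$ that send an arc into a given part is $O(N_{t-\tau}/\eta^2)$. So, by the choice of $N_t$, the cells of size below $\log N_t$ have expected total weight $o(r)$.

\emph{Most samples are usable.} Let $u$ be a sample of time $t$ in a tame part. Let $v$ run over the usable samples of earlier times $t_v$ in light conflict with $u$. Let $E_v$ be the event that $v$ would be picked if it were alive. It is independent of $v$ being alive, so
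$$
\Pr(E_v)\le\rho_v:=\frac{\pi(v)}{(1-\eps)q(v,t_v)}=o(1).
$$
Consider the events $E_v$ and the final values $x_i$ in the parts that receive an arc from $u$ or from some $v$. They are determined beyond different bridges, so they are independent. Call a sample \emph{clear} if it sends no arc to a final $x_i$ of a different time. Changes within cells do not affect arcs from earlier samples. So all picks are clear, and $u$ is alive if it is clear and $E_v$ fails for every clear $v$. Let $\hat P(u)$ and $\hat P(u,v)$ be the probabilities that $u$, respectively both $u$ and $v$, are clear. Jensen's inequality gives
$$
\Pr(u\mbox{ alive})\ge\hat P(u)\exp\Bigl(-(1+o(1))\sum_v\rho_v\hat P(u,v)/\hat P(u)\Bigr).
$$

Now use the randomness of the samples, and extend the sum to all earlier light neighbours. Each $\hat P$ is a product of at most $2\eta^{-2}$ empirical averages, each with standard deviation $O(\eta^3)$. Ignoring arcs within one time increases it by at most $2C\tau$. So with probability $1-o(1)$ we have $\hat P(u)\ge P(u)-o(1)$ and, by Chebyshev's inequality,
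$$
\sum_v\rho_v\hat P(u,v)\le tP(u)H(u)+O(t\tau)+o(1).
$$
As $\tau$ is small, $u$ is then usable. The expected number of picks is therefore as required.

Finally, two given samples are both picked with probability at most $4q_0^{-2}\pi(u)\pi(v)$. A conflict between two picks has size in $(\eta',\eta)$ or joins samples of the same time. The expected number of these is $o(r)+O(q_0^{-2}n\tau^2r)=O(\eps r)$. Delete one end of each.
\end{proof}

Next we choose $\lambda$ so that $s$ has a simple lower bound. Let $y_j(u)$ be the $y$-measure of the out-neighbours of $u$ in $V_j$. Put $p_j:=1-y_j$, so that $P=\prod_jp_j$, and put $p:=\min\{\sqrt P,\min_jp_j\}$. For a fixed small $\kappa>0$ let
$$
Y_j(y):=\{u: y_j(u)\ge\kappa,\ y_j(u)\ge y_i(u)+2\kappa^2\mbox{ for all }i\ne j\}.
$$

\begin{lemma}\label{supply}
Let $a\le\kappa^{-2}\mu$ be a measure with $d_a\le5$ on its support, and let $y\le3a$. Suppose that $y(V_j)+a(Y_j(y))\le1-\kappa$ for all $j$. Then
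$$
\sum_u\min\Bigl\{y,\ a\bigl(2-R_a-B_y-2\kappa^2+\tfrac1{12}(p-R_a)^2\bigr)^+\Bigr\}(u)\le r+o(r).
$$
\end{lemma}

\begin{proof}
Put $\theta_j:=-\frac12\log p_j$, $h_j:=(\theta_j-\sum_{i\ne j}\theta_i-\kappa)^+$ and $h:=\sum h_j$. For each $u$ at most one $h_j(u)$ is positive, and then $u\in Y_j(y)$. We apply Lemma~\ref{random} with $\lambda:=ae^h/\sqrt P$. Its conditions hold since $p_j\ge\kappa$ and $B_y\le15$. From $P(u,v)\le\prod_j\min\{p_j(u),p_j(v)\}$ we get
$$
\frac{P(u,v)}{\sqrt{P(u)P(v)}}\le e^{-\sum_j|\theta_j(u)-\theta_j(v)|}\le e^{-\sum_j|h_j(u)-h_j(v)|}.
$$
After multiplication by $e^{h(u)+h(v)}$ this is at most $1$, unless $h_j(u)$ and $h_j(v)$ are positive for the same $j$. In that case it is at most $e^{2h(u)}$, and these $v$ have measure at most $a(Y_j(y))\le p_j(u)$.

Fix $u$ and let $j$ minimize $p_j(u)$. Put $\alpha:=e^h\sqrt P$ and $\beta:=R_a+p_j(e^{2h}-1)$. We have shown that
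$$
\frac sa\ge\frac{\alpha^2}\beta=2\alpha-\beta+\frac{(\alpha-\beta)^2}\beta .
$$
We claim that $2\alpha-\beta\ge2-R_a-B_y-\kappa^2$. Let $P':=P/p_j$, and note that $P'+p_j\ge2-B_y$.
\begin{itemize}
\item If $h>0$, then $\alpha=e^{-\kappa}P'$ and $\beta=R_a+e^{-2\kappa}P'-p_j$. So $2\alpha-\beta\ge P'+p_j-R_a-\kappa^2$.
\item If $h=0$ and $p_j\le P'$, then $2\sqrt P=P'+p_j-(\sqrt{P'}-\sqrt{p_j})^2\ge P'+p_j-\kappa^2$.
\item If $p_j>P'$, then each $\theta_i$ is at most half of $\sum\theta_i$. By concavity, $B_y=\sum(1-e^{-2\theta_i})\ge2(1-\sqrt P)$.
\end{itemize}
In each case $\beta\le6$, and $\alpha-\beta$ differs from $p-R_a$ by at most $\kappa$. So $(\alpha-\beta)^2/\beta\ge\frac1{12}(p-R_a)^2-\kappa^2$. As cliques have at most $r$ vertices, the lemma follows.
\end{proof}

The sets $Y_j(y)$ are disjoint. So if $|y|$ and $|a|$ are about $r$, then $2r$ parts are just enough for the condition of Lemma~\ref{supply} to hold on average. A fixed point argument makes it hold for every part.

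\begin{lemma}\label{goodK}
There are a partition of the parts into sets $L$ and $J$ of sizes $r+o(r)$ and a clique $K\subseteq V_L$ of size $r-o(r)$, such that $\sum_{v\in K}\mu_J(F(v))\le|J|+o(r)$ and every $v\in K$ satisfies
$$
\mu_L(F(v))=1+o(1),\qquad\max_{j\in L}\mu_j(F(v))=o(1).
$$
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$ and a much smaller $\kappa$. Constants in $O(\cdot)$ are absolute. Let $\Pi$ be the set of $w\in[0,\kappa^{-2}]^\ell$ with $M:=\sum w_j\le r$. For $w\in\Pi$ and $f\in[0,2]^V$ put
$$
d:=d_{\mu_w},\qquad\psi:=\min\{1,\tfrac14(d-1)^+\},\qquad a:=(1-\psi)\mu_w,\qquad y:=fa .
$$
We have $\psi d\le\frac54(d-1)^+$. Using $2\psi(u)\psi(v)\le\psi(u)^2+\psi(v)^2$, we get
\begin{equation}\label{deform}
2|a|-\sum ad_a\ge2M-\sum\mu_wd+\tfrac34\sum\mu_w\psi(d-1).
\end{equation}
Here and below, sums without an index run over $V$. Define the \emph{load} of part $j$ by
$$
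T_j:=y(V_j)+\sum a\,\min\Bigl\{1,\ (4y_j/\kappa-1)^+,\ \kappa^{-2}\bigl(y_j-\max_{i\ne j}y_i\bigr)^+\Bigr\}.
$$
The minimum equals $1$ on $Y_j(\tau y)$ for $1\le\tau\le2$. It is positive for at most one $j$, and for none on the set $A:=\{u:R_a(u)+B_y(u)<\kappa/4\}$.

Let $\varphi:=2-R_a-B_y$. Apply Brouwer's theorem to the map which sends $f$ to $\varphi^+$, and $w$ to the point of $\Pi$ nearest to $(w_j+1-\kappa-T_j)_j$. At a fixed point, $w$ maximizes $\sum_jw'_j(1-\kappa-T_j)$ over $w'\in\Pi$. So there is $T\le1-\kappa$, with equality if $M<r$, such that $T_j\le T$ if $w_j>0$, and $T_j\ge T$ if $w_j<\kappa^{-2}$. Also $T_j=0$ if $w_j=0$. Lemma~\ref{supply} gives $|y|\le r+O(\kappa^2r)$, and summing the loads gives
\begin{equation}\label{count}
(2-\kappa^2)rT\le|y|+M-a(A).
\end{equation}
Thus $M=r-O(\kappa r)$, and by~\eqref{dens} we have $2M-\sum\mu_wd\ge2M-M^2/r=r-O(\kappa^2r)$. Since $\sum aB_y=\sum afI_a$,
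$$
|y|\ge\sum a\varphi=2|a|-\sum ad_a+\sum aI_a(2-f).
$$
Comparing this with~\eqref{deform}, we see that $\sum a\varphi=r+O(\kappa^2r)$ and $\sum\mu_wd=r+O(\kappa r)$, and that both $\sum\mu_w\psi(d-1)$ and $\sum aI_a(2-f)$ are $O(\kappa^2r)$. Therefore $|\mu_w-a|$ and $\sum a|d_a-1|$ are $O(\kappa r)$.

Outside $A$ we have $2-f\ge\kappa/4$, so $\sum_{V\setminus A}aI_a=O(\kappa r)$. Also $2B_a-B_y\ge0$ has $a$-integral $\sum aI_a(2-f)$, so $\sum_Aa|I_a-1|=O(\kappa r)$. It follows that
\begin{equation}\label{arcs}
\sum aI_a=a(A)+O(\kappa r),\qquad\sum aB_y=2a(A)+O(\kappa r).
\end{equation}

We claim that $a(A)<\gamma r$. Otherwise $T\le1-\gamma/2+O(\kappa)$ by~\eqref{count}. So Lemma~\ref{supply} applies to $\tau y$ for both $\tau=1+\gamma/10$ and $\tau=1+\gamma/5$, and $\tau y(V_j)\le1-\gamma/4$. Let $p^\tau$ be the function $p$ for $\tau y$. On $A$ we have $p^\tau-R_a\ge1-\kappa$, so the summand in the lemma is at least $a(\varphi+2(\tau-1)-O(\kappa))$. Outside $A$ it is at least $a(\varphi-(\tau-1)B_y+g^\tau-2\kappa^2)$, where
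$$
g^\tau:=\min\{\tfrac1{12}(p^\tau-R_a)^2,\ \gamma B_y/10\}.
$$
By~\eqref{arcs} we get $\sum_{V\setminus A}ag^\tau=O(\kappa r)$ for both values of $\tau$. On the other hand, the two functions $p^\tau$ differ by at least $cB_y$ on $\supp a$, where $c>0$ depends only on $\gamma$. Indeed $P$ is bounded below, and if the minimum defining $p$ is attained by $p_j$, then $y_j$ is at least a constant multiple of $B_y$. So the two functions $g^\tau$ add up to at least $c'B_y^2$, with $c'=c'(\gamma)>0$. As $\sum_{V\setminus A}aB_y\ge\gamma r$, this is a contradiction for small $\kappa$.

Now let $\gamma$ and $\kappa$ tend to zero slowly. Then $\sum aB_y$, $\sum a|R_a-1|$ and $\sum|y-\mu_w|$ are $o(r)$. Put $w'_j:=y(V_j)\le1$ and $a':=\min\{a,\mu_{w'}\}$. Both $a$ and $\mu_{w'}$ exceed $a'$ by mass $o(r)$. Since $d_a\le5$, we get $\sum a'|R_{a'}-1|=o(r)$. By~\eqref{dens}, the light conflicts of $a'$ account for all but $o(r)$ of $e(\mu_{w'})$.

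Put each part $j$ into $L$ independently with probability $w'_j$. The variance of $R_{\mu_L}(u)$ is at most $\eta'R_{\mu_{w'}}(u)$. So we can choose $L$ of size $r+o(r)$, and a set $U$ of almost all vertices of $V_L$, such that $R_{\mu_L}(u)$ and $\mu_L(F(u))$ are both $1+o(1)$ on $U$. Apply Lemma~\ref{random} with $y=\lambda=\mu|_U$. It gives $K\subseteq U$ with $\E|K|=r-o(r)$, and $\E\sum_{v\in K}\mu_J(F(v))\le|J|+o(r)$ by~\eqref{dens}. As always $|K|\le r$, some outcome is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
Take $K$ from Lemma~\ref{goodK} and let $D(u):=K\cap F[u]$. A \emph{move} is a clique $S$ that blocks fewer than $|S|$ vertices of $K$. Let $\nu$ be a measure on moves in which those containing $u$ have weight at most $C\mu(u)$, for all $u$. Take a Poisson family of moves with intensity $\theta\nu$, and drop one of any two that block each other. Performing the others shows that $\theta|\nu|-O(\theta^2C^2r)\le r-|K|$ for all $\theta>0$. Thus
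\begin{equation}\label{moves}
|\nu|\le C\cdot o(r).
\end{equation}

By~\eqref{moves}, $D(u)\ne\emptyset$ for almost all $u$. Hence, by Lemma~\ref{goodK}, the sets $Q_v:=\{u\in V_J:D(u)=\{v\}\}$ cover almost all of $V_J$. An edge $uu'$ inside $Q_v$ is a move, and we give it the weight $\mu(u)\mu(u')/\max\{1,\mu(Q_v)\}$. By~\eqref{moves} and~\eqref{dens}, the sets $Q_v$ of measure above a large constant $C$ have total measure $O(r/C)+o(r)$. So after emptying some $Q_v$ of total measure $o(r)$, the edges inside the sets $Q_v$ have measure $o(r)$, and $\sum_v\mu(Q_v)^2=O(r)$. In particular, any $o(r)$ vertices of $K$ block measure $o(r)$.

Let $\gamma\to0$ and $\beta:=e^{-1/\gamma}$, so slowly that all error terms so far stay negligible when multiplied by a fixed power of $1/\beta$. For all but $o(r)$ vertices $v\in K$ we find a probability measure $h_v\le\mu/\beta$ on $Q_v$, such that samples from two different $h_v$ are adjacent with probability $1-o(1)$.

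\emph{Case 1: some set $J_0\subseteq J$ of $\lceil\gamma r\rceil$ parts has $\mu_j(Q_v)\le\beta$ for all $j\in J_0$ and all $v$.} Let $h:=\frac r{|J_0|}\mu_{J_0}$. Pairs in a common $Q_v$ that are not in conflict have $h\times h$-measure $o(r)$. Since $e(h)\le r$ and $|K|\le r$, both $\sum_v(h(Q_v)-1)^2$ and the measure of the conflicts between different $Q_v$ are $o(r)$. After omitting $o(r)$ vertices $v$, we let $h_v$ be $h$ conditioned on $Q_v$.

\emph{Case 2: otherwise.} For all but $\gamma r$ parts $j\in J$ choose $v$ with $\mu_j(Q_v)>\beta$. Two parts with the same $v$ span edges of measure at least $\beta^2-1/r$ in $Q_v$, so there are only $o(r)$ repetitions. Let $h_v$ be $\mu_j$ conditioned on $Q_v$.

In both cases we also omit the $v$ with $\mu(F[v])>1/\gamma$, and we ignore the vertices blocked by omitted ones. Fix $\eps>0$. Suppose that $|D(u)|\le1/\eps$ and that $h_v(F[u])\le1-\eps$ for all $v\in D(u)$. Then $u$ and independent samples from these $h_v$ form a move with probability at least $\eps^{1/\eps}-o(1)$. By~\eqref{moves} such $u$ have measure $o(r)$. So almost every $u$ has some $v\in D(u)$ with $h_v(F[u])=1-o(1)$. Call this $v$ the \emph{colour} of $u$.

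We claim that almost all pairs $u,u'$ with a common colour $v$ satisfy
\begin{equation}\label{spare}
h_{v'}(F[u])=o(1)\quad\mbox{for all }v'\in(D(u)\cup D(u'))\setminus\{v\},
\end{equation}
after a set of measure $o(r)$ has been uncoloured. In Case~1 this follows from $e(\mu,h)\le\ell$, as the colours already account for $\ell-o(r)$. In Case~2 let $v_j$ be the vertex of $K$ in $V_j$, if there is one. The average of $h_{v_j}(F[u])$ over $u\in V_j$ is at most $1/(r\beta)$, so almost every $u$ is in conflict with its colour $v$. By Lemma~\ref{goodK} we may then assume that $D(u)\subseteq\{v,v_j\}$ for $u\in V_j$. It remains to consider $v'=v_j$ with $u'\in V_j$. Here
$$
\sum_u\mu(u)\sum_{j\in L}h_{v_j}(F[u])\,\mu_j(F(v))\le\max_{v\in K,\,j\in L}\mu_j(F(v))\cdot O(r/\beta)=o(r),
$$
which proves the claim.

If $uu'$ is an edge satisfying~\eqref{spare} in both directions, then $u$, $u'$ and samples from the $h_{v'}$ form a move with probability $1-o(1)$. So by~\eqref{moves} the monochromatic edges have measure $o(r)$. Distribute the uncoloured vertices at random among the $r$ classes.
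\end{proof}

\section{Theorem~\ref{main}---weights and matchings}\label{weights}
A \emph{frame} consists of weights $w\in[0,1]^\ell$ and the Gram matrix $\Theta$ of unit vectors $\xi_1,\ldots,\xi_\ell$. It \emph{balances} a function $f$ on $V$ if $\sum_jw_j\mu_j(f)\xi_j=0$, where $\mu_j(f)$ is the mean of $f$ on $V_j$. We will give the pair of parts $ij$ the weight $w_iw_j(1-\Theta_{ij})$. These weights are non-negative and vanish for $i=j$, but on balanced functions they act like $w_iw_j$.

The frames we use are a form of the $\ell_1$ Lewis weights~\cite{L}, in which the functions to be balanced may depend on the frame. To a finite family of functions $f$ we associate the matrix $\Phi$ with $\Phi_{ij}:=\sum_f\mu_i(f)\mu_j(f)$.

\begin{lemma}\label{frame}
Suppose that each frame is assigned a family of functions and numbers $z_1,\ldots,z_\ell\ge0$, such that $\Phi$ and the $z_j$ depend continuously on the frame. Then there is a frame that balances its own family and satisfies
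\begin{equation}\label{iso}
\sum_jw_j(1+z_j)\Theta_{ij}^2\le1\quad\mbox{for all }i .
\end{equation}
Moreover, $\sum_jw_j(1+z_j)\ge\ell-q$ if $\Phi$ has rank at most $q$ in a neighbourhood of this frame.
\end{lemma}

\begin{proof}
For $n\in\mathbb N$ let $D$ be diagonal with entries $(1+z_j)/w_j$, and let $\Sigma:=(D+n\Phi)^{-1}$. Then $w_j/C_n\le\Sigma_{jj}\le w_j$ for some $C_n$. Map a frame with $w\in[1/C_n,1]^\ell$ to the frame with $w'_iw'_j\Theta'_{ij}=\Sigma_{ij}$, and take a fixed point. The diagonal of the inequality $\Sigma D\Sigma\preceq\Sigma$ is~\eqref{iso}. Further,
$$
\sum_jw_j(1+z_j)=\tr(D\Sigma)\ge\ell-\operatorname{rank}\Phi,\qquad\sum_f\Bigl|\sum_jw_j\mu_j(f)\xi_j\Bigr|^2=\tr(\Phi\Sigma)\le\frac\ell n .
$$
Take a limit point as $n\to\infty$.
\end{proof}

Given a frame, let $M:=\sum w_j$, $\hat w:=rw/\max\{M,1\}$ and $a:=\mu_{\hat w}$. Write $\|f\|:=\sum a|f|$. For $u\in V_i$ and $v\in V_j$ put $\Theta_{uv}:=\Theta_{ij}$, and let $n_u(v)$ be $1-\Theta_{uv}$ if $v\in F(u)$ and $0$ otherwise. By~\eqref{iso} and the Cauchy--Schwarz inequality, every set $\Gamma$ of parts satisfies
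\begin{equation}\label{cs}
\sum_{j\in\Gamma}w_j|\Theta_{ij}|\le\sqrt{w(\Gamma)} .
\end{equation}
Call parts $i,j$ \emph{parallel} if $\Theta_{ij}>0.9$. The parts parallel to a given one have total weight less than $2$.

For the rest of the proof fix constants $1\gg\eps\gg\gamma\gg1/m\gg\sigma>0$, with $m$ an integer. The constants implicit in $O(\eps)$ and $O(\sigma)$ are absolute. Other implicit constants may depend on $\eps$, $\gamma$ and $m$, but not on $\sigma$.

We will find large cliques as matchings in sparse random bipartite graphs, in the manner of Walkup~\cite{W}.

\begin{lemma}\label{expand}
Each of at most $3r$ objects makes $m$ independent, identically distributed choices of a nonempty subset of a ground set of size at most $3r$. Different objects choose independently. Suppose that for every set $\Gamma$ of size $n\le\gamma r$, at most $n/2$ objects choose inside $\Gamma$ with probability above $C(n/r)^{1/4}$, where $C$ depends only on $\eps$. Then with probability $1-o(1)$, for every such $\Gamma$, at most $n$ objects make $m-1$ choices inside $\Gamma$.
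\end{lemma}

\begin{proof}
We have $C(n/r)^{1/4}\le(n/r)^{1/8}$. For a given $n$ the probability of failure is at most
$$
\binom{3r}n\binom{3r}{\lceil n/2\rceil}\bigl(m(n/r)^{(m-1)/8}\bigr)^{n/2}\le(n/r)^n,
$$
and the sum over $1\le n\le\gamma r$ is $o(1)$.
\end{proof}

\begin{lemma}\label{sample}
Consider a frame with~\eqref{iso} and $M\ge r-o(r)$. Let $B_1,\ldots,B_t$ be at most $3r$ disjoint sets with union $B$, such that
\begin{enumerate}
\item $\eps/30\le a(B_s)\le2$ for all $s$, and $a(B_s)\ge1-\gamma/10$ for all but $\gamma^2r/10$ of them,
\item $a(B_s\setminus F(v))=O(\sigma)$ and $\|n_v1_{B\setminus B_s}\|=O(\sigma)$ for all $v\in B_s$.
\end{enumerate}
Let $e_0\ge\sum_s\sum_{v\in B_s}a(v)\|n_v1_{B\setminus B_s}\|$. Choose $m$ conflicts $uv$ inside each $B_s$ independently, with probabilities proportional to $a(u)a(v)$. Then with probability at least $\frac23$ we can discard at most $e_0/10$ of the sets, and one chosen conflict from each other set, so that the following holds. There is no conflict between remaining chosen vertices of different sets, and any $(1-\gamma)r$ or fewer remaining sets have remaining chosen vertices in distinct parts.
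\end{lemma}

\begin{proof}
Each vertex $v$ is chosen with probability $O(a(v))$. By~\eqref{dens}, for every set $\Gamma$ of parts,
\begin{equation}\label{mix}
\sum_sa(B_s\cap V_\Gamma)\bigl(a(B_s\cap V_\Gamma)-O(\sigma)\bigr)^+\le\sum_se(a|_{B_s\cap V_\Gamma})\le\hat w(\Gamma)^2/r .
\end{equation}

A \emph{cross conflict} joins two different sets $B_s$. The cross conflicts have measure at most $10e_0+O(1)$, where the second term accounts for parallel parts. At each vertex, those going to non-parallel parts have measure $O(\sigma)$. By~\eqref{mix}, those going to any one set $B_s$ also have measure $O(\sigma)$.

Direct each cross conflict towards the end with the smaller cross degree. Then all in-degrees are $O(\sigma)$. Indeed, if $v$ has cross degree above a suitable multiple of $\sigma$, each of its in-neighbours has conflicts of measure at least $\sigma$ in parallel parts. By~\eqref{dens}, such vertices form a fraction $o(1)$ of each part.

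Let $i_s=O(\sigma)$ be the measure of the cross conflicts directed into $B_s$. Let $S\subseteq B_s$ be the set of out-neighbours of the vertices chosen in other sets. Then $a(S)$ is at most a sum of independent terms of size $O(\sigma)$ with total mean $O(i_s)$. So the probability that two chosen conflicts of $B_s$ meet $S$ is $O(\E\,a(S)^2)=O(1)\sigma i_s$. Discard $B_s$ if this happens, and otherwise discard the conflict that meets $S$, if any. The expected number of discarded sets is $O(1)\sigma(e_0+1)$. With probability at least $\frac34$ their number is less than $\max\{1,e_0/10\}$.

By Hall's theorem it remains to show that, with probability $1-o(1)$, for every set $\Gamma$ of $n\le(1-\gamma)r$ parts at most $n$ sets have $m-1$ chosen conflicts in $V_\Gamma$. For $n\le\gamma r$ this follows from Lemma~\ref{expand}, since by~\eqref{mix} the relevant probabilities add up to at most $C(\eps)n^2/r$. For larger $n$, the sets with $a(B_s)\ge1-\gamma/10$ have on average at most $(1-0.7\gamma)mn$ chosen conflicts in $V_\Gamma$. By Chernoff's inequality they have at most $(1-\gamma/2)mn$, except with probability $o(2^{-\ell})$. There are at most $\gamma n/10$ other sets.
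\end{proof}

\section{Theorem~\ref{main}---the almost exact structure}\label{fine}
Let $Y:=\{u\in V:\mu(F[u])>\gamma^4r/2\}$. By~\eqref{dens} we have $\mu(Y)=O(1)$.

\begin{proposition}\label{almost}
There are disjoint independent sets $C_1,\ldots,C_r\subseteq V\setminus Y$ and numbers $\beta_s$ with $\sum_s\beta_s=o(1)$ and $\sum_s\beta_s^2=o(1)$, such that $Z:=V\setminus\bigcup C_s$ satisfies
$$
\mu_i(Z)\le20\sum_s\beta_s\mu_i(C_s)+21\mu_i(Y)\quad\mbox{for every part }i .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: clusters.} Given a frame, put
$$
\err(X):=|a(X)-1|+\sum_{v\in X}a(v)\|n_v-1_X\|,\qquad\dev(u):=\min_{X\subseteq V}\bigl(\|n_u-1_X\|+\err(X)\bigr).
$$
A minimizing $X$ is a \emph{witness} for $u$. If $\err(X),\err(X')\le3\eps$, then $a(X\cap X')\,a(X\triangle X')\le6\eps$. So $a(X\triangle X')$ is either $O(\eps)$ or $2-O(\eps)$. Hence $\|n_u-n_v\|\le1$ is an equivalence relation on the vertices with $\dev\le3\eps$. Its classes are the \emph{clusters}. For a cluster $Q$ let
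$$
g_Q:=1_Q\min\{1,(2-\dev/\eps)^+\}.
$$
If $X$ is a witness for a vertex of $Q$, then $\|n_v1_X\|\ge\frac12$ for all $v\in Q$. Summing over $Q\setminus X$ and using $n_u(v)=n_v(u)$ gives
\begin{equation}\label{wit}
a(Q\setminus X)\le2\err(X).
\end{equation}

\emph{Step 2: the frame.} Take $A_1,\ldots,A_r$ from Proposition~\ref{approx}, and let $A(u)$ be the class of $u$. Let the error in that proposition be at most $\omega r$, where $r^{-1/2}\le\omega=o(1)$, and put $\Lambda:=\log(1/\omega)$. All terms $o(r)$ in this step are $O(\omega^cr)$ for some $c>0$, so they absorb powers of $\Lambda$. Let
$$
\psi_{Qs}:=\min\Bigl\{1,\Bigl(2-\tfrac1\sigma\bigl(\|g_Q-1_{A_s}\|+|a(A_s)-1|\bigr)\Bigr)^+\Bigr\}.
$$
The pairs $(Q,s)$ with $\psi_{Qs}>0$ form a matching. Apply Lemma~\ref{frame} to the constant function $1$ and the functions
$$
f_s:=1_{A_s}+\sum_Q\psi_{Qs}(g_Q-1_{A_s}),\qquad f_Q:=\Bigl(M-\frac r{2\Lambda}\Bigr)^+\Bigl(1-\sum_s\psi_{Qs}\Bigr)g_Q,
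$$
with $z_j:=\Lambda\,\mu_j(\min\{1,(\dev/\sigma^2-1)^+\})$. The matrix $\Phi$ is continuous, because different clusters are far apart and $g_Q$ vanishes where $\dev\ge2\eps$.

If $M<r/(2\Lambda)$, then the rank is at most $r+1$ nearby, so $(1+\Lambda)M\ge r$, a contradiction. Thus $|a|=r$ and $a\le2\Lambda\mu$. Let $\Omega:=\sum_{s,j}a(A_s\cap V_j)^2$. By~\eqref{dens} and~\eqref{cs}, the conflicts $uv$ weighted by $a(u)a(v)|\Theta_{uv}|$ have total weight $o(r)$. Therefore
$$
\Omega=\sum_s\Bigl|\sum_ja(A_s\cap V_j)\xi_j\Bigr|^2+o(r)\le\sum_s\|f_s-1_{A_s}\|^2+o(r),
$$
as the $f_s$ are balanced. From $e(a)\le r$ we see that $\sum_s(a(A_s)-1)^2$ and the measure of the conflicts between different classes add up to at most $\Omega+o(r)$. So
\begin{equation}\label{pin}
\sum_s(a(A_s)-1)^2+\sum_ua(u)\|n_u-1_{A(u)}\|=O(\Omega)+o(r).
\end{equation}
Call $u$ \emph{regular} if $\|n_u-1_{A(u)}\|+\err(A(u))\le\eps$. By~\eqref{pin} the other vertices have measure $O(\Omega)+o(r)$. If $\psi_{Qs}>0$, then by~\eqref{wit} the witnesses of $Q$ differ from $A_s$ by $O(\eps)$, so $g_Q=1_{A_s}$ on regular vertices. As $\|f_s-1_{A_s}\|\le2\sigma$, we get $\Omega\le O(1)\sigma\Omega+o(r)$. Hence $\Omega=o(r)$.

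Now~\eqref{pin} and~\eqref{wit} show that all but $o(r)$ classes $A_s$ have $\err(A_s)=o(1)$ and $\|g_Q-1_{A_s}\|=o(1)$ for some cluster $Q$. There are only $o(r)$ other clusters. To see this, take one witness $X$ for each cluster; the sets $\{v\in X:\|n_v-1_X\|\le\frac14\}$ are disjoint and have measure at least $\frac12$. So the rank is at most $r+o(r)$ nearby, and $\sum w_jz_j=o(r)$. It follows that $M\ge r-o(r)$, and that every $g_Q$ is balanced.

Finally, $\sum_s\mu(A_s)^2=O(r)$. By~\eqref{pin} and the Cauchy--Schwarz inequality, the conflicts inside the classes contribute $\ell-o(r)$ to $e(a,\mu)\le\ell$. Hence
\begin{equation}\label{cross}
\sum_ua(u)\,\mu(F(u)\setminus A(u))=o(r).
\end{equation}

\emph{Step 3: extending cliques.} A cluster is \emph{clean} if it has a vertex with $\dev<2\sigma^2$. Let $g_1,\ldots,g_t$ be the functions of the clean clusters, so $t\le r+o(r)$, and let $x_s:=\|g_s\|$. Take a witness $X$ for such a vertex in the $s$th clean cluster, and put $X_s:=\{v\in X:\|n_v-1_X\|\le\sigma\}$. Then $g_s=1$ on $X_s$. By~\eqref{wit},
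$$
\|g_s-1_{X_s}\|=O(\sigma),\qquad x_s=1+O(\sigma),\qquad\|n_v-g_s\|=O(\eps)\ \mbox{ for }v\in\supp g_s .
$$
The sets $X_s$ satisfy~\eqref{mix}. Let $e_0:=\sum_{s\ne s'}\sum_{u,v}a(u)a(v)g_s(u)g_{s'}(v)n_u(v)$.

Let $I$ be a clique with $\mu(F[I])\le\gamma^4r$. Say that $s$ \emph{survives} if $B_s:=X_s\setminus F[I]$ has $a(B_s)\ge\eps/30$. We claim that
\begin{equation}\label{ext}
|I|+|\{s:s\mbox{ survives}\}|\le r+e_0/10 .
\end{equation}
Apply Lemma~\ref{sample} to the surviving $B_s$. By~\eqref{pin} and~\eqref{cross} we may also assume that only $o(r)$ of the classes $A_1,\ldots,A_r$ contain chosen vertices of two different sets, and that almost no $u$ is in conflict with a chosen vertex outside $A(u)$. So almost every vertex is in conflict with chosen vertices of at most one set.

Join each remaining set to the parts of its remaining chosen vertices, and take a maximum matching. It leaves at least $r-o(r)$ parts unused. In these parts, the vertices of the kind just described that are not blocked by $I$ have $\mu$-measure at least $r/2$. By the weighted form of Tur\'an's Theorem~\cite{MS}, they contain a clique of size at least $(r/2)^2/(e(\mu)+\ell)\ge r/30$. Add $\lceil2\gamma r\rceil$ of its vertices to $I$. Give up equally many sets (or all, if there are fewer), including those in conflict with the new vertices. At most $(1-\gamma)r$ sets are left, so they can be matched.

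The Mendelsohn--Dulmage theorem~\cite{MD} says that two sets on opposite sides of a bipartite graph that can each be covered by a matching can be covered by one matching. Hence the sets that are left can be matched into the parts of our maximum matching. This gives a clique which proves~\eqref{ext}.

\emph{Step 4: the error is $o(1)$.} Let $b:=(1-\sum_sg_s)a$. Let $\nu$ be the sum of $a(u)a(v)g_s(u)g_s(v)$ over all $s$ and all ordered edges $uv$ of $G$. Put $\Delta:=|b|+\nu$. By Step~2 we have $\Lambda\Delta=o(r)$. Let $\delta_s(u):=\|n_ug_s\|$ and $\delta:=\sum_s\delta_s$.

The density condition gives $\sum_ua(u)\|n_u\|\le r$. As $g_s$ is balanced, the conflicts inside the clean clusters contribute at least $\sum x_s^2-2\nu$ to this sum. Using $r=\sum x_s+|b|$, we obtain
\begin{equation}\label{star}
r-t+\sum_s(x_s-1)^2+e_0\le2\nu+\sum_ub(u)\Bigl(2-2\delta(u)-\sum_vb(v)n_u(v)\Bigr)\le2\Delta .
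\end{equation}
By~\eqref{ext} we have $t\le r+e_0/10$. So $e_0$ and $\sum_{u,v}b(u)b(v)n_u(v)$ are $O(\Delta)$.

Suppose that $\Delta$ is bounded away from $0$. We will show that $\Delta=o(\Delta)$. Call parts $i,j$ \emph{close} if $|\Theta_{ij}|\ge\Lambda^{-1/4}$. By~\eqref{iso}, the parts close to a given part have weight at most $\sqrt\Lambda$. They have $b$-measure $o(1)$, because $\dev\ge2\sigma^2$ on $\supp b$. By~\eqref{mix} they meet each $X_s$ in measure $O(\sigma)$. This has two consequences. First, at the cost of $o(\Delta)$, the sum over $u$ in~\eqref{star} may be replaced by
$$
\Psi:=\sum_ub(u)\bigl(2-2\delta(u)-b(F[u])\bigr).
$$
Second, for every $u$ and $s$,
\begin{equation}\label{kill}
\|n_u\|\ge\|n_u-g_s\|+2\delta_s(u)-1-O(\sigma).
\end{equation}

Call $u\in\supp b$ \emph{expensive} if $\delta(u)\ge2$, or if $\delta_s(u)>1-\eps/10$ for some $s$. Every $u\in\supp b$ has $\|n_u-g_s\|\ge0.9\eps$ for all $s$. So~\eqref{kill} gives $2\delta(u)+b(F[u])\ge2+\eps/3$ for expensive $u$. Call $u$ \emph{large} if $\mu(F[u])\ge\gamma^5\eps r/(\Delta+1)$. By~\eqref{pin}, \eqref{cross} and $\sum_s\mu(A_s)^2=O(r)$, the large vertices have $a$-measure $o(\Delta)$. All cliques in the rest of this step have at most $3(\Delta+1)/\eps$ vertices, none of them large, so~\eqref{ext} applies to them.

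Choose a maximal family of at most $\lceil\Delta/\eps\rceil$ edges without large ends, such that the edges lie inside different sets $\supp g_s$ and their ends form a clique $P$. Let $p$ be the number of edges. Each $v\in P$ blocks $a$-measure at most an absolute constant, and $b$-measure $O(\eps)$. Each vertex of $\supp g_s$ has neighbours of $g_sa$-measure $O(\eps)$. Unless $p\ge\Delta/\eps$, every edge counted by $\nu$ has an end that is large, or blocked by $P$, or in a cluster meeting $P$. In both cases,
$$
\nu\le O(\eps)p+o(\Delta).
$$

Next we choose a clique $I$ greedily, as in the proof of Tur\'an's Theorem by degree majorization and its stability version by F\"uredi~\cite{F}. Let $U_0$ be the set of vertices in $\supp b$ that are not expensive, large or blocked by $P$. Start with $U=U_0$ and $I=\emptyset$. At each stage put
$$
\pi(u):=\frac{500}\eps\sum_{v\in I\cup P}\sum_s\delta_s(u)\delta_s(v),\qquad h(u):=\frac{\delta(u)}4+\pi(u),
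$$
and remove from $U$ all vertices with $\pi\ge\frac12$. Then add to $I$ a vertex $v\in U$ minimizing $b(F[v]\cap U)+2h(v)$, and remove $Q_v:=F[v]\cap U$ from $U$. Let $q_v:=b(Q_v)$, and let $\pi_v$ and $h_v<1$ be the values of $\pi(v)$ and $h(v)$ at this stage. Stop when $U$ is empty or $|I|\ge20(\Delta+1)$.

We count the $s$ that do not survive $I\cup P$. By~\eqref{mix}, only $O(\Lambda\Delta^2/r)=o(\Delta)$ sets $X_s$ have measure above $\eps/50$ in the parts close to those of $I\cup P$. At most $(1+O(\eps))p$ indices have $\sum_{v\in P}\delta_s(v)\ge\frac12$. Any other $s$ that does not survive has $\sum_{v\in I\cup P}\delta_s(v)>1-0.09\eps$, while $\delta_s(v)\le1-0.1\eps$ for each $v\in I$. Such an $s$ contributes at least $\frac{500}\eps\cdot\frac12\cdot0.4\cdot0.01\eps=1$ to $\sum_I\pi_v$. So~\eqref{ext} gives
\begin{equation}\label{gain}
\sum_{v\in I}(1-\pi_v)+(1-O(\eps))p\le r-t+e_0/10+o(\Delta).
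\end{equation}
By~\eqref{star}, it follows that the process stops with $U$ empty.

Let $\partial_v$ be the $b\times b$-measure of the blocking pairs in $Q_v\times(U\setminus Q_v)$ at the stage where $v$ is chosen. Removing $Q_v$ decreases $\sum_Ub(u)(2-b(F[u]\cap U))$ by
$$
\sum_{u\in Q_v}b(u)\bigl(2-b(F[u]\cap U)\bigr)-\partial_v\le(1-h_v)^2-(q_v-1+h_v)^2-\partial_v+2\sum_{Q_v}bh ,
$$
by the choice of $v$. Here $(1-h_v)^2\le1-\pi_v-\delta(v)/4$. Removing any other set decreases that sum by at most twice the measure of the set, less the measure of the blocking pairs leaving it.

Let $\Pi$ be the final value of $\sum b\pi$. The vertices removed because $\pi\ge\frac12$ have measure at most $2\Pi$. Since $\sum b\delta_s=O(\sigma)$ for each $s$, we have $\Pi=O(1)\sigma(p+\sum_I\delta(v))$. Let $e_1$ be the $b\times b$-measure of the unordered blocking pairs that leave some $Q_v$, and let $b_1$ be the $b$-measure of the expensive vertices. Summing over all removals gives
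$$
\Psi\le\sum_{v\in I}\Bigl(1-\pi_v-\frac{\delta(v)}4-(q_v-1+h_v)^2\Bigr)-e_1-\sum_{U_0}b\delta-\frac\eps3b_1+6\Pi+O(\eps)p+o(\Delta).
$$
Together with~\eqref{star} and~\eqref{gain}, this shows that
$$
p+\sum_{v\in I}\bigl(\delta(v)+(q_v-1+h_v)^2\bigr)+e_1+\sum_{U_0}b\delta+b_1=o(\Delta).
$$
In particular $\nu$ and $\Pi$ are $o(\Delta)$, and the sets $Q_v$ carry all but $o(\Delta)$ of $b$.

Let $\nu_v$ be the $b\times b$-measure of the ordered edges inside $Q_v$. The choice of $v$ also gives $\nu_v+2q_vh_v\le\partial_v+2\sum_{Q_v}bh$. Hence $\sum_I\nu_v$ and $\sum_Iq_v|q_v-1|$ are $o(\Delta)$. Let $Q'_v:=\{u\in Q_v:\delta(u)\le\frac12\}$, and note that $a=b$ on this set. By the bounds above, all but $o(\Delta)$ of $b$ lies on vertices $u\in Q'_v$ with $\|n_u-1_{Q'_v}\|+\err(Q'_v)=o(1)$. But no such vertex is in $\supp b$. So $|b|=o(\Delta)$, and we have the contradiction $\Delta=o(\Delta)$.

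\emph{Step 5: the sets $C_s$.} We now know that $\Delta=o(1)$. By~\eqref{ext} and~\eqref{star}, we have $e_0=o(1)$, $t=r$ and $\sum(x_s-1)^2=o(1)$. As for the large vertices, $a(Y)=o(1)$. Put
$$
C_s:=\{u\in V\setminus Y:\|n_u-g_s\|\le\tfrac1{10}\},\qquad\beta_s:=1-x_s+2\|g_s1_Y\| .
$$
Then $\sum\beta_s$ and $\sum\beta_s^2$ are $o(1)$. If $I$ were an edge inside $C_s$, all other indices would survive, contradicting~\eqref{ext}. So $C_s$ is independent. It contains $\supp g_s\setminus Y$, and $g_s$ is balanced. Hence $\|n_u\|\ge1-\beta_s$ for $u\in C_s$.

If $u\in Z\setminus Y$, then by~\eqref{ext} some $s$ does not survive $\{u\}$. So $\|n_u\|\ge1.05$ by~\eqref{kill}. Finally, the constant function is balanced, so the mean of $\|n_u\|$ over each part is at most $1$. This is the required inequality.
\end{proof}

\section{Theorem~\ref{main}---the exact structure}\label{exact}
We choose a new frame. This time the family has rank at most $r-1$, and here we use the exact number of parts. Given a frame, let $\chi_s(u):=\min\{1,(2-\|n_u-1_{C_s}\|/\eps)^+\}$ and $\chi:=\sum_s\chi_s$. Define a fractional colouring $c_1,\ldots,c_r$ by $c_s:=1_{C_s}$ outside $Z$, and
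$$
c_s:=\frac{\chi_s}{\max\{1,\chi\}}+\frac{(1-\chi)^+}r\quad\mbox{on }Z .
$$
The functions $c_s-\frac1r$ add up to zero. So Lemma~\ref{frame}, with all $z_j=0$, gives a frame that balances them and has
$$
M\ge\ell-(r-1)=r+2 .
$$
Thus $\hat w\le w\le3\hat w$. We now take back the parts that were set aside. They get weight $0$, and we put $\Theta_{uv}:=0$ for $u\notin V$ and $v\in V$.

Let $x_s:=\|c_s\|$ and $\zeta_i:=\frac1r\sum_j\hat w_j\Theta_{ij}$. By~\eqref{cs}, $|\zeta_i|\le r^{-1/2}$. For every part $V_i$ of $G$ and every $u\in V_i$, balance and the density condition give
\begin{equation}\label{row}
\sum_va(v)(1-\Theta_{uv})c_s(v)=x_s-\zeta_i,\qquad\sum_{u'\in V_i}\mu_i(u')\|n_{u'}\|\le1-\zeta_i .
\end{equation}
For $u,v\in V$ put $D(u,v):=n_u(v)-(1-\Theta_{uv})\sum_sc_s(u)c_s(v)$. Summing~\eqref{row} we get
\begin{equation}\label{final}
\sum_s(x_s-1)^2+\sum_{u,v}a(u)a(v)D(u,v)\le0 .
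\end{equation}

\begin{lemma}\label{small}
The quantities $a(Z)$, $\sum_s(x_s-1)^2$ and $e_0:=\sum_s\sum_{v\in C_s}a(v)\|n_v1_{V\setminus(C_s\cup Z)}\|$ are $o(1)$. Moreover, $\sum_j\hat w_j|\Theta_{ij}|\mu_j(C_s)=o(1)$ for all $i$ and $s$.
\end{lemma}

\begin{proof}
Outside $Z$ we have $D\ge0$. So~\eqref{row} and~\eqref{final} give
$$
\sum_s(x_s-1)^2+e_0\le2a(Z)\bigl(1+\max_sx_s\bigr).
$$
Hence $\sum_s(a(C_s)-1)^2=O(1+a(Z)^2)$. Summing the inequality of Proposition~\ref{almost} with the weights $\hat w_i$ now yields $a(Z)\le22a(Y)+o(1)=O(1)$.

As $C_s$ is independent, $\mu_i(C_s)\mu_j(C_s)\le1/r$ for $i\ne j$. So at most one part has $\mu_j(C_s)>r^{-1/2}$. By~\eqref{iso}, the other parts contribute $O(r^{-1/4})$ to $\sum_j\hat w_j|\Theta_{ij}|\mu_j(C_s)$. The first equation of~\eqref{row}, applied to the exceptional part $j$, then shows that
\begin{equation}\label{piece}
a(C_s\cap V_j)\le\|c_s1_Z\|+O(r^{-1/4}).
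\end{equation}
So $\sum_{s,j}\hat w_j\mu_j(C_s)^2=O(r^{3/4})$. Also $\sum_s\mu(C_s)^2=O(r)$, and therefore $\mu(Z)=O(\sqrt r)$ by Proposition~\ref{almost}. It follows that the conflicts inside the sets $C_s$ contribute $\ell-o(r)$ to $e(a,\mu)\le\ell$. Thus $a(Y)=o(1)$, and all the statements follow.
\end{proof}

\begin{lemma}\label{hall}
Let $I$ be a clique of $G$ with one or two vertices and $a(F[I])=O(1)$. Let $\mathcal S$ be a set of $t:=r+1-|I|$ indices $s$ with $a(C_s\setminus F[I])\ge\eps/5$, and let $W:=\bigcup_{s\in\mathcal S}C_s\setminus F[I]$. Then the parts $j$ with $\mu_j(W)\ge\frac1{200}$ have $\sum w_j<t-\frac34$.
\end{lemma}

\begin{proof}
Suppose not. We find a clique with one vertex in $C_s\setminus F[I]$ for each $s\in\mathcal S$, which together with $I$ gives a $K^{r+1}$. By Lemma~\ref{small}, deleting measure $o(1)$ from the sets $C_s\setminus F[I]$ leaves sets $B_s$ to which Lemma~\ref{sample} applies. No set is discarded there, since $e_0=o(1)$. This gives Hall's condition for up to $(1-\gamma)r$ sets. For larger families we let the parts choose vertices as well.

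Call part $j$ \emph{usable} if $\mu_j(B)\ge\frac1{300}$. The usable parts have weight at least $t-0.8$. Let $n_1$ be the total weight of the usable parts with $w_j\le0.9$. Each usable part with $w_j\ge0.01$ forms a group by itself. Combine the other usable parts into groups of weight between $0.01$ and $0.02$, leaving out weight less than $0.01$. Choose one part from each group independently, with probability proportional to $w_j$, and let $T$ be the set of chosen parts. Then $|T|\ge t-0.8-n_1+(n_1-0.01)/0.9$, so
$$
|T|\ge t+\lfloor n_1/9\rfloor .
$$

Call $B_s\cap V_j$ a \emph{big piece} if $\mu_j(B_s)>r^{-1/2}$. Each $B_s$ has at most one. Call a usable part \emph{heavy} if big pieces carry at least half of $\mu_j(B)$. By~\eqref{piece}, with probability $1-o(1)$ there are only $o(r)$ heavy parts in $T$. Each of them chooses a uniform vertex from its big pieces. These vertices lie in distinct sets $B_s$; let $H$ be the set of their indices.

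For $j\in T$, let $\pi_j$ be the distribution of the index of a uniform vertex from the big pieces of $V_j$ if $j$ is heavy, and from the rest of $B\cap V_j$ otherwise. By~\eqref{dens}, $\sum_s\pi_i(s)\pi_j(s)=O(1/r)$ for $i\ne j$. If $j$ is not heavy, $\pi_j(H)$ is a sum of independent terms of size $O(r^{-1/2})$ with total mean $o(1)$. So with probability $1-o(1)$ we have $\pi_j(H)\le\frac12$ for all these $j$. Each of them then chooses $m$ uniform vertices from its pieces that are not big and have index outside $H$.

Suppose that $n'>n/2$ of these parts have $\pi_j(\Gamma)\ge\theta$ for some set $\Gamma$ of $n$ indices. The Cauchy--Schwarz inequality gives $(n'\theta)^2/n=O(n'^2/r+n'r^{-1/2})$, so $\theta=O((n/r)^{1/4})$, with absolute constants. Thus Lemma~\ref{expand} applies. Since the heavy parts use distinct indices which the others avoid, with probability $1-o(1)$ the following holds. For every set of $n\le\gamma r$ indices, at most $n$ parts of $T$ have all their chosen vertices in the corresponding sets.

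Delete from $T$ each part that has chosen a vertex in conflict with a chosen vertex of another set $B_s$. By~\eqref{iso}, two distinct parallel parts cannot both have weight above $0.9$. The parts that are not usable have total weight $O(1)$. So the cross conflicts between parallel parts have measure $O((n_1+1)/r)$, and the other cross conflicts have measure $o(1)$. Hence the expected number of deleted parts is $o(1)+O(n_1/r)$. With probability $1-o(1)$, at least $t$ parts are left.

Now any $t-n$ sets with $n\le\gamma r$ have chosen vertices in at least $t-n$ parts of $T$. So Hall's condition holds for all families of sets, and we obtain the clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C'_s$ be the set of all vertices $u$ of $G$ with $\|n_u-1_{C_s}\|\le\eps$. We show that these sets are independent and cover $G$. By~\eqref{cs}, a set of parts of total weight $n$ satisfies $\sum w_j(1-\Theta_{ij})\ge n-\sqrt n$ for every $i$.

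Suppose that $I$ is an edge inside $C'_s$, and let $\mathcal S$ consist of the other $r-1$ indices. For $u\in I$, the parts with $\mu_j(F[u]\setminus C_s)\ge\frac13$ have weight $n$ with $n-\sqrt n\le9\eps$, so $n\le1.1$. The parts with $\mu_j(C_s\cup Z)\ge\frac14$ have weight $o(1)$. All other parts have $\mu_j(W)\ge\frac1{12}$, and their weight exceeds $r-1$. This contradicts Lemma~\ref{hall}. So $C'_s$ is independent.

Next let $u$ be in none of the $C'_s$. We claim that $\|n_u\|\ge1+\eps/2$. Suppose not. Then $a(C_s\setminus F[u])\ge\eps/5$ for all $s$, since otherwise Lemma~\ref{small} would give $u\in C'_s$. Let $n$ be the weight of the parts with $\mu_j(F[u])\ge0.99$. Then
$$
0.99\,(n-\sqrt n)\le(1+\eps/2)M/r .
$$
If $M\le1.01r$, this gives $n\le2.7$, and in any case $n=O(1)$. So $M-n\ge r-0.7$. The parts with $\mu_j(Z)\ge\frac1{200}$ have weight $o(1)$. This contradicts Lemma~\ref{hall} for $I=\{u\}$, and proves the claim.

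Let $Z':=V\setminus\bigcup C'_s$. By Lemma~\ref{small}, $a(Z')=o(1)$. We have $c_s=1$ on $C'_s\cap V$, so $D(u,v)\ge0$ if neither $u$ nor $v$ is in $Z'$. For $u\in Z'$, the claim and~\eqref{row} give $\sum_va(v)D(u,v)\ge\eps/3$. As $D\le2$, inequality~\eqref{final} becomes
$$
\sum_s(x_s-1)^2+\tfrac23\eps\,a(Z')-2a(Z')^2\le0 .
$$
Hence $a(Z')=0$ and all $x_s=1$. Now by~\eqref{row}, every $u\in V_i\cap C'_s$ has $\|n_u\|\ge1-\zeta_i$. Every other $u\in V_i$ has $\|n_u\|>1-\zeta_i$, by the claim. The mean over $V_i$ is at most $1-\zeta_i$, so there are no other vertices. Thus $G$ is $r$-colourable, contrary to its choice.
\end{proof}

\section{Open problems}
Theorem~\ref{lower} holds for every $k\ge3$, but Theorem~\ref{main} only for large $k$. Is $d^k_{2k-1}=\frac{k-2}{k-1}$ for all $k\ge3$? Sections~\ref{rough} and~\ref{fine} are asymptotic throughout, so a positive answer would need a different approach.

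For large $k$, Corollary~\ref{cor} leaves only the values $d^k_\ell$ with $k\le\ell\le2k-2$ undetermined. The construction in Section~\ref{extreme} beats the Tur\'an density by a very small amount. It would be interesting to know the order of $d^k_{2k-2}-\frac{k-2}{k-1}$, and the least $c$ for which $1-d^k_{\lceil ck\rceil}=(1+o(1))/k$.

\end{document}
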